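# Listing, counting and sampling the possible causal effects in a Markov equivalence class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Perković showed how to list, without repetition, the total effects compatible with a partially known causal DAG. We extend their theorem to all conditional effects, with no restriction on the conditioning set. We then show that, for a Markov equivalence class, the distinct effects can be counted, accessed by index and sampled uniformly in polynomial time, although there may be exponentially many. This holds for treatment, outcome and conditioning sets of any size. Under arbitrary background knowledge of edge directions, counting is #P-complete.

## 1. Problem and results

Let $\mathcal M$ be a Markov equivalence class of DAGs on a set $V$ of $n$ vertices. There are no latent variables. A *cell* is a nonempty set consisting of all DAGs in $\mathcal M$ that contain some prescribed set of directed edges. Its *MPDAG* $G$ directs the edges on which all members agree and leaves the others undirected. We write $[G]$ for the cell. The MPDAG of $\mathcal M$ itself is its *CPDAG*.

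Fix disjoint sets $A,Y,Z\subseteq V$ and put $W=V\setminus A$. For $D\in\mathcal M$ and a positive density $f$ that factorizes according to $D$, define

$$
f_D(x_W\mid \mathrm{do}(x_A))=\prod_{u\in W}f(x_u\mid x_{\mathrm{pa}_D(u)})=\frac{f(x)}{\prod_{a\in A}f(x_a\mid x_{\mathrm{pa}_D(a)})}. \tag{1}
$$

The *effect* under $D$ is $Q_D(f)=f_D(x_Y\mid \mathrm{do}(x_A),x_Z)$. Total effects are the case $Z=\emptyset$.

Two DAGs $D,D'\in\mathcal M$ are *effect-equivalent* if $Q_D(f)=Q_{D'}(f)$ almost everywhere for every such $f$. From now on, a *class* of a cell means an effect-equivalence class within it. Let $N$ be the number of classes of $[G]$, that is, the number of distinct possible effects.

### Previous results

- **Total effects.** Improving the IDA method [13], Guo and Perković [9] proved that their algorithm IDGraphs partitions $[G]$ into MPDAGs with identified, pairwise distinct total effects. Each pair is separated by a Gaussian density that depends on the pair. They state an exponential time bound, but their recursion in fact has polynomial delay.
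- **Conditional effects.** LaPlante and Perković [12] gave a complete identification algorithm. For unidentified effects, their extension CIDME returns a multiset of possible expressions. Teh [19] treats several domains and gives a procedure that returns the set of possible target effects. We compare with that procedure only through its announced guarantee, which concerns the returned set rather than delay or counting.
- **Graph reduction.** Deng et al. [6] shrink the CPDAG before enumerating effects.
- **Counting.** Wienöbst, Bannach and Liśkiewicz [21] count and sample the *DAGs* of a CPDAG in polynomial time, and show that counting them is #P-complete under background knowledge. They also compute the multiplicities in IDA, by going through the possible parent sets of the treatment.

### New results

Section 3 defines a *decisive* edge of an MPDAG by two d-connection tests.

**Theorem 1 (listing).** Let $G$ be any MPDAG and let $A,Y,Z$ be any disjoint sets.

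**(a)** $N=1$ if and only if $G$ has no decisive edge. Members of $[G]$ that orient a decisive edge differently are not effect-equivalent.

**(b)** Every class is a cell. Splitting recursively on decisive edges outputs the MPDAG of each class exactly once. The recursion makes $2N-1$ calls and has polynomial delay and polynomial space.

**(c)** Consider the Gaussian model of $\mathcal M$, or its positive discrete model on any fixed finite state spaces of size at least two. For Lebesgue-almost every parameter, all $N$ effects are distinct simultaneously. In the Gaussian case, the $N$ matrices $\partial\,\mathbb E[X_Y\mid \mathrm{do}(x_A),x_Z]/\partial x_A$ are already distinct.

A *partially directed cycle* is a cycle that has at least one directed edge and in which all directed edges point the same way round. CPDAGs have none [1]. Neither do interventional essential graphs [10] or MPDAGs obtained from tiered background knowledge [2].

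**Theorem 2 (counting and random access).** Let $G$ be an MPDAG without partially directed cycles, and let $A,Y,Z$ be any disjoint sets. Then $N$ can be computed in time polynomial in $n$. Moreover, the classes can be numbered $1,\dots,N$ so that, given $i$, the MPDAG of class $i$ can be computed in time polynomial in $n$. In particular, a uniformly random index yields a uniformly random possible effect.

**Theorem 3 (hardness).** For general MPDAGs, computing $N$ is #P-complete, even if $|A|=|Y|=1$ and $Z=\emptyset$.

Theorem 1 contains the enumeration theorem of [9] as the case $Z=\emptyset$. To our knowledge, Theorems 2 and 3 are new even for total effects. We have not optimized the polynomial in Theorem 2.

Two examples, both easily checked with Theorem 1, show that these results do not follow by running IDGraphs.

- Take the complete graph on $a,y,z_1,\dots,z_k$ with only $a\to y$ directed. Listing the effects of $a$ on $(y,z_1,\dots,z_k)$ and then conditioning on the $z_i$ gives $2^k$ outputs. For the conditional effect, $N=1$.
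- For the complete CPDAG with $|A|=|Y|=1$ and $Z=\emptyset$, we have $N=2^{n-2}+1$. Counting by enumeration therefore takes exponential time.

**Sources of ideas.** The binary recursion, and separation by a sparse submodel, follow [9]. Testing whether a mechanism matters by adding a dummy parent is classical [8, 17]. Teh [19] also combines that test with covered-edge reversals. Decomposing orientations by roots and cliques follows [11, 21]. Our inclusion–exclusion over initial cliques is modelled on Cartier and Foata [4].

## 2. Standard facts

We write $D[S]$ for an induced subgraph. Walks may repeat vertices, and walks and paths may have length zero. A walk is *$C$-open* if every occurrence of a collider is in $C$ and every other occurrence of a vertex, including the two ends, is outside $C$. Two vertices are d-connected given $C$ exactly when a $C$-open walk joins them [17].

**F1** [8, 20]. Two DAGs are Markov equivalent exactly when they have the same skeleton and v-structures. They then have the same d-separations and the same factorizing densities. In particular, for fixed $S$, d-connection in $D[S]$ does not depend on $D\in\mathcal M$. Also, d-separation implies conditional independence.

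**F2** [5]. An edge $u\to v$ is *covered* if $\mathrm{pa}(v)=\mathrm{pa}(u)\cup\{u\}$. Reversing one edge of a DAG in $\mathcal M$ gives a DAG in $\mathcal M$ exactly when that edge is covered. We call such a reversal a *flip*, with *common parents* $\mathrm{pa}(u)$. Any two members of $\mathcal M$ are joined by flips that reverse only the edges on which they differ.

Consequently, every cell $[G]$ is connected by flips inside it, and every undirected edge of $G$ is reversed by some flip inside $[G]$.

**F3** [14]. Given an MPDAG and an undirected edge, the MPDAGs of the two cells obtained by orienting that edge are computable in polynomial time. By repetition, so is a member of $[G]$.

**F4** [7, 15]. Suppose $a$ and $y$ are d-connected given $Z$ in a DAG $E$. Then some nondegenerate Gaussian distribution factorizing according to $E$ makes $X_a$ and $X_y$ dependent given $X_Z$. So does some positive distribution on any prescribed finite state spaces of size at least two.

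**F5** [3, 18]. In a chordal graph, any ordered clique extends in polynomial time to a *perfect ordering* that begins with it. Here a perfect ordering is an ordering of all vertices in which the earlier neighbours of each vertex form a clique.

A set $K$ is a *minimal separator* if at least two components of its complement have neighbourhood exactly $K$. A connected chordal graph on at most $n$ vertices has at most $2n$ maximal cliques and minimal separators in total, and they can be listed in polynomial time.

## 3. Proof of Theorem 1

### 3.1 Relevance

For $S\subseteq W$, let $R_S$ be the set of vertices joined to $Y$ by a $Z$-open walk in $D[S]$. For $v\in S$ and $P\subseteq S\setminus\{v\}$, call $(v,P)$ *relevant in $S$* if

- (i) a $P$-open walk in $D[S]$ joins $v$ to $Y\cup Z$, and
- (ii) $R_S$ meets $P\cup\{v\}$.

By F1, these notions do not depend on $D\in\mathcal M$. They can be tested in polynomial time.

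**Lemma 4.** Let $H=D[S]$, $v\in S$ and $P=\mathrm{pa}_H(v)$. The following are equivalent.

1. $(v,P)$ is relevant in $S$.
2. $H$ has a directed path from $v$ to $Y\cup Z$, and (ii) holds.
3. After adding to $H$ a new vertex $*$ and the edge $*\to v$, the vertex $*$ is d-connected to $Y$ given $Z$.

*Proof.* Given its parents, $v$ is d-connected exactly to its descendants, including itself. This proves $1\Leftrightarrow2$.

$3\Rightarrow2$. Take a $Z$-open walk from $*$ to $Y$ that does not revisit $*$. Following it from $v$ to its first collider, or to its end if it has none, gives a directed path to $Y\cup Z$. If $v\notin Z$, the walk from $v$ onward shows that $v\in R_S$. If $v\in Z$, then $v$ is a collider, and the next vertex lies in $P\cap R_S$.

$2\Rightarrow3$. If $v\in Z$, some $p\in P$ has a $Z$-open walk to $Y$. Prefix it by $*\to v\leftarrow p$.

If $v\notin Z$, then (ii) gives a $Z$-open walk $\gamma$ from $v$ to $Y$, after prefixing an edge $v\leftarrow p$ if necessary. Take a shortest directed path from $v$ to $Y\cup Z$. If it ends in $Y$, prefix it by $*\to v$. If it ends at $z\in Z$, use $*\to v\to\cdots\to z\leftarrow\cdots\leftarrow v$ followed by $\gamma$. ∎

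A flip with common parents $J$ is *active* if its ends are some $a\in A$ and $v\in W$, and $(v,J\cap W)$ is relevant in $W$. All other flips are *silent*. Whether a flip is silent depends only on its ends and its common parents.

**Lemma 5.** A silent flip does not change the effect.

*Proof.* Let the ends be $u,v$. If both lie in $A$, no factor of the product over $W$ in (1) changes. If both lie in $W$, their two factors multiply to $f(x_u,x_v\mid x_J)$ both before and after the flip.

Otherwise, say $u\in A$ and $v\in W$. For fixed $x_A$, the two interventional distributions factorize according to the same DAG $D[W]$ and differ only in the kernel of $v$. Add a fair binary variable $*$, a parent of $v$ only, that selects between these kernels. By Lemma 4, $*$ is d-separated from $Y$ given $Z$. By F1 and positivity, the two conditional laws of $X_Y$ given $X_Z$ agree. ∎

### 3.2 Decisive edges

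For $a\in A$, let $P_a$ be its set of parents in $G$ that lie in $W$. Let $L_a$ be its set of undirected neighbours in $G$ that lie in $W$.

**Definition.** For $v\in L_a$, the edge $a-v$ is *decisive* if $(v,P_a)$ is relevant in $(W\setminus L_a)\cup\{v\}$.

By F2, for each $v\in L_a$ there is $D_v\in[G]$ in which $a\to v$ is covered. Every such DAG satisfies

$$
P_a\subseteq \mathrm{pa}_{D_v}(v)\cap W\subseteq P_a\cup L_a. \tag{2}
$$

**Lemma 6.** Let $a-v$ be decisive. In each model of Theorem 1(c), there is an $f$ such that, for every $D\in[G]$,

$$
Q_D(f)=\begin{cases}f(x_Y\mid x_a,x_Z)&\text{if }a\to v\text{ in }D,\\ f(x_Y\mid x_Z)&\text{if }v\to a\text{ in }D,\end{cases}
$$

and these two kernels differ.

*Proof.* Put $S=(W\setminus L_a)\cup\{v\}$ and $P=P_a$. By (2), $P$ is the parent set of $v$ in $D_v[S]$. Let $E$ consist of $D_v[S]$ and the edge $a\to v$, with all other vertices isolated.

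By Lemma 4, $a$ is d-connected to $Y$ given $Z$ in $E$. By F4, choose $f$ factorizing according to $E$ for which the two displayed kernels differ. Since $E$ is a subgraph of $D_v$, this $f$ belongs to the model of $\mathcal M$.

Let $D\in[G]$. Each variable outside $S\cup\{a\}$ is independent of all the other variables, so (1) becomes

$$
f_D(x_W\mid\mathrm{do}(x_A))=\frac{f(x_W,x_a)}{f(x_a\mid x_{\mathrm{pa}_D(a)\cap S})}.
$$

If $a\to v$ in $D$, then $\mathrm{pa}_D(a)\cap S=P$. In $E$, the vertex $a$ has no parents and no descendant in $P$. So the denominator is $f(x_a)$, and the quotient is $f(x_W\mid x_a)$.

If $v\to a$ in $D$, then $\mathrm{pa}_D(a)\cap S=P\cup\{v\}$, the Markov blanket of $a$ in $E$. So the denominator is $f(x_a\mid x_W)$, and the quotient is $f(x_W)$.

Marginalizing and conditioning on $x_Z$ finishes the proof. ∎

**Lemma 7.** If there is an active flip inside $[G]$, then $G$ has a decisive edge.

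*Proof.* Let the flip reverse $a\to v$ in $D_v$. Write $P=P_a$, $L=L_a$ and $S_0=W\setminus L$, and put $S_u=S_0\cup\{u\}$ for $u\in L$.

*Case 1: $R_{S_0}$ meets $P$.* By Lemma 4, $D_v[W]$ has a directed path from $v$ to $Y\cup Z$. It avoids $P$, by (2) and acyclicity. Let $u$ be its last vertex in $L$. The segment from $u$ onward is a $P$-open walk within $S_u$. Also $R_{S_0}\subseteq R_{S_u}$. Hence $a-u$ is decisive.

*Case 2: $R_{S_0}$ does not meet $P$.* Since the flip is active, (2) shows that $R_W$ meets $P\cup L$. Choose an inclusion-minimal $S\subseteq W$ such that $R_S$ meets $P\cup L$.

We claim that $S\cap L\cap Z=\emptyset$. Suppose $z$ lies in this set, and take a shortest $Z$-open walk from $P\cup L$ to $Y$ in $D_z[S]$. An occurrence of $z$ would be a collider. The next vertex would be a parent of $z$, so it would lie in $P\cup L$ by (2). It would not be a collider, so it would lie outside $Z$. Starting there would give a shorter walk. Thus the walk avoids $z$, contradicting the minimality of $S$.

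Now take a shortest $Z$-open walk from $P\cup L$ to $Y$ in $D_v[S]$, with first vertex $u$. By the claim, any later occurrence of a vertex of $L$ would start a shorter such walk. So the walk lies in $S_0\cup\{u\}$. The case assumption forces $u\in L$. Hence $u\in R_{S_u}$, which gives (ii).

Finally, take a shortest $Z$-open walk from $u$ to $Y$ in $D_u[S_u]$. It does not revisit $u$. By (2), the parent set of $u$ in this graph is $P$. If the walk began with $u\leftarrow p$, then $p\in P\cap R_{S_0}$, which is excluded. So it has length zero or begins with an edge out of $u$. Following it to its first collider or its end gives a directed path from $u$ to $Y\cup Z$. By Lemma 4, $a-u$ is decisive. ∎

### 3.3 Completing the proof

**(a)** If $G$ has no decisive edge, all flips inside $[G]$ are silent by Lemma 7. Then F2 and Lemma 5 give $N=1$. The remaining assertions follow from Lemma 6.

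**(b)** The algorithm is as follows.

> If $G$ has no decisive edge, output $G$. Otherwise choose any decisive edge, and recurse on the two MPDAGs obtained by orienting it.

Both children of each call are nonempty cells, and the depth is at most $|A||W|$. The leaves partition $[G]$, and by (a) each leaf lies in one class. DAGs in different leaves disagree on the edge chosen at their last common call, so by (a) they are not effect-equivalent. Hence the leaves are exactly the classes.

The recursion tree has $2N-1$ nodes, each taking polynomial time by F3. Depth-first traversal gives polynomial delay and space.

**(c)** Parametrize the model using a fixed member of $\mathcal M$. In the discrete case use conditional probability tables. In the Gaussian case use intercepts, edge coefficients and error variances. In both cases the parameter domain is open in a Euclidean space.

In the discrete case, the entries of $Q_D(f)$ are rational functions without poles on this domain. In the Gaussian case, the same holds for the coefficients of $x_A$ in the mean of $Q_D(f)$.

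For two different leaves, apply Lemma 6 at their last common call. It gives a parameter at which these rational functions differ. In the Gaussian case, the coefficient of $x_a$ is nonzero for one leaf and zero for the other. The functions therefore agree only within a proper algebraic set, which has measure zero. There are finitely many pairs of leaves, so (c) follows. ∎

The next corollary follows from (a), (b), F2 and Lemmas 5 and 7.

**Corollary 8.** In every cell, the classes are cells, and they are the connected components under silent flips. Every flip between two members of a class is silent.

## 4. Proof of Theorem 2

### 4.1 Regions

Call an orientation of an undirected graph *moral* if it is acyclic and every parent set is a clique. A moral orientation of a connected graph has exactly one source. Indeed, a shortest path between two sources would contain a collider with nonadjacent parents.

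Let $G$ have no partially directed cycle. Its *chain components* are the components of its undirected part, and no directed edge lies inside one. We recall their standard structure.

All edges of v-structures are directed in $G$. So $u\to v-v'$ forces $u$ and $v'$ to be adjacent, and the absence of partially directed cycles then forces $u\to v'$. Thus all vertices of a chain component have the same parents in $G$. Each member of $[G]$ orients each chain component morally, so the components are chordal. Conversely, any choice of moral orientations creates no cycle and no new v-structure, and so gives a member of $[G]$.

Silence depends only on the ends and common parents of a flip. Hence the graph of silent flips on $[G]$ is a Cartesian product over the chain components, and a class is a tuple of connected components of the factors. It suffices to treat one chain component $U$. Let $\Pi$ be its parent set in $G$. Below, adjacency, cliques and parents refer to $U$, except that we include $\Pi$ when naming the common parents of a flip.

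For $M\subseteq U$, let $\partial M$ be the set of vertices of $U\setminus M$ with a neighbour in $M$. A *region* is a nonempty connected set $M$ such that $\partial M$ is a clique, possibly empty. Let $\Omega(M)$ be the set of acyclic orientations of the edges meeting $M$ such that

- all edges between $\partial M$ and $M$ point into $M$, and
- the parent set of every vertex of $M$ is a clique.

We may regard $\Omega(M)$ as a cell. To do so, orient all edges of $U$ not inside $M$ by a perfect ordering beginning with $\partial M$, and fix moral orientations of the other chain components. Which flips of $\Omega(M)$ are silent does not depend on these choices, so neither do its classes. Let $c(M)$ be the number of classes. We want $c(U)$.

Because classes are cells, they have the following closure property.

**(C)** If $\omega\in\Omega(M)$ and each directed edge of $\omega$ occurs in some member of a class $\mathcal C$, then $\omega\in\mathcal C$.

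Let $\mathcal K(M)$ be the set of cliques $P$ with $\partial M\subseteq P\subseteq\partial M\cup M$. For such $P$, the components of $M\setminus P$ are regions. Put

$$
g_M(P)=\prod_{M'\text{ a component of }M\setminus P}c(M').
$$

Say that $\omega$ *starts with* $(b_1,\dots,b_j)$ if $\mathrm{pa}_\omega(b_i)=\partial M\cup\{b_1,\dots,b_{i-1}\}$ for all $i$. Suppose $P=\partial M\cup\{b_1,\dots,b_j\}$ lies in $\mathcal K(M)$. The orientations starting with this sequence form a subcell, whose graph of silent flips is the Cartesian product of those of the $\Omega(M')$. Its classes are its nonempty intersections with the classes of $\Omega(M)$. Corollary 8 therefore gives:

**(P)** The classes of $\Omega(M)$ with a member starting with $(b_1,\dots,b_j)$ correspond bijectively to tuples of classes of the $\Omega(M')$. There are $g_M(P)$ of them.

### 4.2 The roots of a class

The *root* $s$ of $\omega\in\Omega(M)$ is the unique source of $\omega[M]$. It is an ancestor of every vertex of $M$. Call $X\subseteq M$ *ancestral* in $\omega$ if no edge enters $X$ from $M\setminus X$. Since parent sets are cliques, two facts hold.

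- The root is adjacent to every $p\in\partial M$, so $\omega$ starts with $(s)$. To see this, take a directed path from $s$ to a neighbour of $p$ in $M$ and follow it backwards. Each vertex reached is adjacent to $p$.
- The closed neighbourhood $\Gamma_s$ of $s$ in $M$ is ancestral. Indeed, any other parent of a child of $s$ is adjacent to $s$.

Let $\rho(\mathcal C)$ be the set of roots of members of a class $\mathcal C$.

Let $P$ and $B$ be disjoint sets whose union is a clique. Call $B$ *free over $P$* if, for all distinct $u,v\in B$ and all $B'\subseteq B\setminus\{u,v\}$, flips of $u-v$ with common parents $\Pi\cup P\cup B'$ are silent. Such flips exist by F5.

**Lemma 9.** Let $\mathcal C$ be a class of $\Omega(M)$.

1. $\rho(\mathcal C)$ is connected.
2. Let $\emptyset\ne B\subseteq M$ be such that $\partial M\cup B$ is a clique, and fix an order on $B$. Then $B\subseteq\rho(\mathcal C)$ if and only if $B$ is free over $\partial M$ and some member of $\mathcal C$ starts with $B$ in that order.

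*Proof.* If a flip changes the root, it changes the parent sets of both the old and the new root. These are therefore the ends of the flipped edge. Since $\mathcal C$ is connected by flips, part 1 follows.

For the "if" direction of part 2, permute $B$ by adjacent transpositions. These are silent flips, and they can bring any element of $B$ to the front.

For the converse, choose for each $b\in B$ some $\omega_b\in\mathcal C$ with root $b$. Suppose $X$ is ancestral in some $\omega\in\mathcal C$, and reorient the edges inside $X$ as in $\omega_b$. The result is acyclic. Parent sets outside $X$ are unchanged, and those inside $X$ are subsets of parent sets in $\omega_b$. So the result lies in $\Omega(M)$, and in $\mathcal C$ by (C). The set $X\cap\Gamma_b$ is ancestral in it.

Starting from $X=M$ and doing this for each $b\in B$, we obtain $\omega\in\mathcal C$ in which $X=\bigcap_{b\in B}\Gamma_b$ is ancestral. Note that $B\subseteq X$.

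Now take any order on $B$. Modify $\omega$ by orienting $B$ in that order and directing all edges between $B$ and $X\setminus B$ away from $B$. Edges between $B$ and $M\setminus X$ already point away from $B$. So the result is acyclic and starts with $B$.

A vertex $x\in X\setminus B$ now has parent set $\mathrm{pa}_\omega(x)\cup B$. This is a clique, because $\mathrm{pa}_\omega(x)\subseteq X\cup\partial M$ and each $b\in B$ is adjacent to all other vertices of $X\cup\partial M$. Hence the result lies in $\Omega(M)$. Each new edge $b\to x$ occurs in $\omega_b$, so by (C) the result lies in $\mathcal C$.

We have obtained $|B|!$ members of $\mathcal C$, one starting with each order of $B$, that differ only inside $B$. By Corollary 8, all flips between them are silent. Thus $B$ is free over $\partial M$. ∎

### 4.3 A counting formula

For cliques $P,P'$, define

$$
w(P,P')=\begin{cases}(-1)^{|P'\setminus P|-1}&\text{if }P\subsetneq P'\text{ and }P'\setminus P\text{ is free over }P,\\0&\text{otherwise.}\end{cases}
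$$

Let $k(K)$ be the number of components $M'$ of $U\setminus K$ with $\partial M'=K$.

For random access we need a slightly more general count. Let $F\subseteq M$ be such that $\partial M\cup F$ is a clique. Let $c(M,F)$ be the number of classes with $\rho(\mathcal C)\cap F=\emptyset$, so that $c(M,\emptyset)=c(M)$. For cliques $S\subsetneq K$, put

$$
\Phi_F(S,K)=\sum_{\substack{S=P_0\subsetneq P_1\subsetneq\cdots\subsetneq P_j=K\\ P_1\not\subseteq S\cup F}}\ \prod_{i=1}^j w(P_{i-1},P_i),
$$

where the sum runs over chains of all lengths.

**Proposition 10.** With $S=\partial M$,

$$
c(M,F)=\sum_{K\in\mathcal K(M)\setminus\{S\}}\bigl(1-k(K)\bigr)\,\Phi_F(S,K)\,g_M(K). \tag{3}
$$

Only maximal cliques and minimal separators of $U$ contribute to this sum.

*Proof.* For every nonempty connected $X\subseteq U$,

$$
\sum_{\emptyset\ne B\subseteq X,\ B\text{ a clique}}(-1)^{|B|-1}=1.
$$

To see this, orient $X$ morally and group the cliques by their last vertex $v$. The group of $v$ contributes $\sum_{B'\subseteq\mathrm{pa}(v)}(-1)^{|B'|}$. This equals $1$ for the unique source and $0$ otherwise.

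Apply this identity to $X=\rho(\mathcal C)$ and sum over all classes. Every root is adjacent to all of $S$, so Lemma 9 and (P) give

$$
c(M)=\sum_{P\in\mathcal K(M)}w(S,P)\,g_M(P). \tag{4}
$$

For $P\in\mathcal K(M)$, let $k_M(P)$ count the components of $M\setminus P$ with boundary $P$. Then $k_M(S)=1$. For $P\ne S$ we have $k_M(P)=k(P)$, because a component of $U\setminus P$ outside $M$ has no neighbour in $P\cap M$.

Suppose $P\subsetneq P'$ in $\mathcal K(M)$. The clique $P'\setminus P$ lies in a single component $M'$ of $M\setminus P$, and $\partial M'=P$. Moreover,

$$
g_M(P')=g_{M'}(P')\,g_M(P)/c(M').
$$

Applying (4) to each component with boundary $P$ yields

$$
\sum_{P'\in\mathcal K(M)}w(P,P')\,g_M(P')=k_M(P)\,g_M(P).
$$

View $w$ as a nilpotent matrix indexed by $\mathcal K(M)$, and put $h(P)=(1-k_M(P))\,g_M(P)$. The last identity says $(I-w)g_M=h$. Hence

$$
g_M=(I+w+w^2+\cdots)\,h,\qquad h(S)=0. \tag{5}
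$$

By inclusion–exclusion over the subsets of $F$, together with Lemma 9 and (P),

$$
c(M,F)=g_M(S)-\sum_{\emptyset\ne B\subseteq F}w(S,S\cup B)\,g_M(S\cup B).
$$

Substitute (5). The first term sums over all chains starting at $S$. The second removes exactly the chains with $P_1\subseteq S\cup F$. This proves (3).

Finally, if $k(K)\ge2$, then $K$ is a minimal separator. If $k(K)=0$, no vertex outside $K$ is adjacent to all of $K$, so $K$ is a maximal clique. ∎

### 4.4 Evaluating the formula

**Lemma 11.** For each clique $K$, one can compute in polynomial time a set $T_K\subseteq K\cap W$ with the following property. For $P\subsetneq P'\subseteq K$, the set $P'\setminus P$ fails to be free over $P$ exactly when all three of the following hold:

$$
P'\setminus P\text{ meets both }A\text{ and }W,\qquad T_K\not\subseteq P,\qquad (\Pi\cup P')\cap R_W\ne\emptyset. \tag{6}
$$

*Proof.* Choose $D\in[G]$ that orients $U$ by a perfect ordering beginning with $K$. Reordering $K$ keeps $D$ in $[G]$ and changes only edges inside $K$.

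Let $T_K$ consist of the vertices $u\in K\cap W$ that have a directed path to $Y\cup Z$ in $D[W]$ containing no other vertex of $K$. This set does not depend on the order of $K$.

Consider a flip with ends $a\in A$ and $v\in W$ and common parents $\Pi\cup J$, where $J\cup\{a,v\}\subseteq K$. Order $K$ as $J$, then $a$, then $v$, then the rest. The descendants of $v$ in $D[W]$ that lie in $K$ are exactly the vertices of $(K\cap W)\setminus J$. By considering the last vertex of $K$ on a path, we see that $v$ has a directed path to $Y\cup Z$ in $D[W]$ exactly when $T_K\not\subseteq J$. By Lemma 4, the flip is active exactly when

$$
T_K\not\subseteq J\quad\text{and}\quad(\Pi\cup J\cup\{v\})\cap R_W\ne\emptyset.
$$

An active flip with $P\subseteq J$ and $J\cup\{a,v\}\subseteq P'$ therefore implies (6).

Conversely, assume (6). Take $J=P$, any $a\in(P'\setminus P)\cap A$, and $v\in(P'\setminus P)\cap W$, chosen in $R_W$ if possible. This flip is active. ∎

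**Computing $\Phi_F(S,K)$.** Assign each vertex of $K\setminus S$ a type according to its membership in $A$, $T_K$, $R_W$ and $F$. There are at most ten types, since $A$ is disjoint from $T_K\cup R_W$.

For $S\subseteq P\subsetneq P'\subseteq K$, Lemma 11 shows that $w(P,P')$ depends only on the vectors $p,p'$ of type counts of $P\setminus S$ and $P'\setminus S$. Write it as $w(p,p')$. Let $\kappa$ be the count vector of $K\setminus S$. Set $\varphi(\kappa)=1$ and, for $p\ne\kappa$,

$$
\varphi(p)=\sum_{p\le p'\le\kappa,\ p'\ne p}\ \prod_t\binom{\kappa_t-p_t}{p'_t-p_t}\,w(p,p')\,\varphi(p').
$$

When $p=0$, omit the vectors $p'$ supported entirely on types inside $F$. Then $\varphi(0)=\Phi_F(S,K)$. There are at most $(n+1)^{10}$ states. There are at most $n^n$ chains, so all integers have $O(n\log n)$ bits.

**Computing $N$.** Consider the components of $U\setminus K$, where $K$ ranges over the maximal cliques and minimal separators. By F5 there are at most $2n^2$ of these regions. For any region $M$, the nonzero terms of (3) involve only regions in this list that are smaller than $M$.

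So we can tabulate their counts in order of size. After that, (3) evaluates any $c(M,F)$ in polynomial time. Multiplying the values $c(U,\emptyset)$ over the chain components gives $N$.

**Example.** Let $U$ consist of the triangles $\{a,b,y\}$ and $\{a,b,v\}$, with $A=\{a\}$, $Y=\{y\}$ and $Z=\emptyset$. Then $\Phi_\emptyset(\emptyset,K)$ is $3$ for each triangle and $2$ for the separator $\{a,b\}$. All three factors $g_U(K)$ equal $1$. Thus $N=3+3-2=4$, in agreement with the enumeration for this graph in [9, Section 4].

### 4.5 Random access

Given $M$ and $F$, compute by a fixed rule a perfect ordering of $U$ that begins with $\partial M$ and continues with $F$. For a class $\mathcal C$, call the earliest vertex of $\rho(\mathcal C)$ its *leader*. Then $\rho(\mathcal C)$ avoids $F$ exactly when the leader is outside $F$.

The set $\rho(\mathcal C)$ is connected, so the ordering orients it with a unique source. Hence $s\in\rho(\mathcal C)$ is the leader exactly when no earlier *neighbour* of $s$ lies in $\rho(\mathcal C)$.

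Let $s\in M\setminus F$ be adjacent to all of $\partial M$. Its earlier neighbours form a clique containing $\partial M$. Let $F_s$ be the set of its earlier neighbours $u\in M$ for which $\{s,u\}$ is free over $\partial M$.

By (P), the classes with $s\in\rho(\mathcal C)$ correspond to tuples $(\mathcal C_{M'})$ indexed by the components $M'$ of $M\setminus\{s\}$. By Lemma 9, an earlier neighbour $u\in M$ of $s$ lies in $\rho(\mathcal C)$ exactly when $u\in F_s$ and some member of $\mathcal C$ starts with $(s,u)$. The latter condition says that $u\in\rho(\mathcal C_{M'})$ for the component $M'$ containing $u$.

Sorting the classes by leader therefore gives a bijective proof of

$$
c(M,F)=\sum_{\substack{s\in M\setminus F\\ s\text{ adjacent to all of }\partial M}}\ \prod_{M'\text{ a component of }M\setminus\{s\}}c(M',F_s\cap M'). \tag{7}
$$

Each set $\partial M'\cup(F_s\cap M')$ lies in the clique $\partial M\cup\{s\}\cup F_s$. So every term is defined and can be computed by Section 4.4.

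Given an index, find the summand of (7) in which it falls. Write its offset within that summand in mixed radix to get one index for each factor. Make $s$ the root and recurse on the regions $M'$. Each call removes one vertex, so there are at most $n$ calls. Chain components are combined by mixed radix in the same way.

This produces, in polynomial time, a DAG in the class with the given index. To obtain the MPDAG of that class, follow the one branch of the recursion in Section 3.3 that agrees with this DAG. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

A nondeterministic machine that follows one branch of the recursion in Section 3.3 runs in polynomial time and has exactly $N$ computation paths. So the problem is in #P.

Counting the antichains of a finite partial order $(X,\prec)$, or equivalently its down-sets, is #P-complete [16]. Let $\mathcal M$ consist of all complete DAGs on $X\cup\{a,y\}$. Let $[G]$ be the cell that requires $u\to v$ whenever $u\prec v$, and requires every edge at $y$ to point into $y$. Its members correspond to the linear extensions of $\prec$, with $a$ inserted anywhere and $y$ placed last. Take $A=\{a\}$, $Y=\{y\}$ and $Z=\emptyset$.

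Here $P_a=\emptyset$ and $L_a=X$. For each $v\in X$, the edge $v\to y$ makes $(v,\emptyset)$ relevant in $\{v,y\}$. Thus every edge $a-v$ is decisive. By Theorem 1(a), DAGs with different parent sets of $a$ lie in different classes. By (1), DAGs with the same parent set of $a$ lie in the same class.

The possible parent sets of $a$ are exactly the down-sets of $\prec$. Hence $N$ is the number of down-sets. ∎
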